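\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oL}{\overline{L}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Displaceability and continuation maps]{Displaceability and the vanishing of continuation maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ritter's displacement theorem: if a Liouville domain is exactly embedded in an exact convex symplectic manifold and its boundary is displaceable there, then its symplectic cohomology vanishes, it contains no closed exact Lagrangians, and every exactly fillable Legendrian in its boundary has a Reeb chord. The proof deforms the continuation equation over a disc until no solutions remain. It treats cylinders and strips at once, so wrapped Floer cohomology vanishes for the same reason. No products, module structures, Viterbo restriction or Rabinowitz Floer theory are used.
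\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Motivation and outline}

The symplectic cohomology $SH^*(M)$ of a Liouville domain, and the wrapped Floer cohomology $HW^*(L)$ of an exact Lagrangian $L\subset M$, are direct limits of Floer cohomologies along continuation maps \cite{Viterbo,Seidel,AS}. When they vanish, $\partial M$ must carry closed Reeb orbits or Reeb chords. Ritter \cite{Ritter} equipped these groups with TQFT operations and used them to prove a displacement theorem. If $M$ is exactly embedded in an exact convex manifold $X$ and $\partial M$ is displaceable in $X$, then $SH^*(M)=0$, there is no closed exact Lagrangian in $M$, and the chord conjecture holds for fillable Legendrians. This is the theorem we reprove, under its original hypotheses. We do not give a new construction of the TQFT. We show that the theorem does not need one.

The original proof starts from the vanishing of Rabinowitz Floer homology \cite{CF}. It passes to $SH^*(M)$ through the exact sequence of \cite{CFO} and the unital ring structure. Closed Lagrangians are then excluded by Viterbo restriction and the computation of $SH^*(T^*L)$, and chords come from the $SH^*(M)$-module structure of $HW^*(L)$.

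Parts of the theorem have more direct proofs. Kang \cite{Kang}, and independently Cieliebak--Oancea, proved $SH^*(M)=0$ by an action estimate when $X$ is the completion $\oM$ of $M$. Ginzburg--Shon \cite{GS} gave another proof with filtered groups. For larger ambient manifolds see \cite[Theorem 9.11]{CO} and \cite[Theorem 2.3]{CGG}; arguments of this type must then also compare the filtered groups computed in $X$ with those computed in $\oM$. The wrapped versions in \cite{CO,KKK} have a different hypothesis, namely displacement from the completed Lagrangian inside $\oM$. So under Ritter's hypothesis these routes still reach $HW^*(L)=0$ through the module structure. One can also exclude closed exact Lagrangians, and find one chord, by separate arguments with holomorphic discs \cite{Gromov,Mohnke}.

For the statement $SH^*(M)=0$ alone with $X=\oM$, Kang's proof is shorter than ours. The simplification here concerns the whole theorem. A single chain homotopy gives $SH^*(M)=0$ and $HW^*(L)=0$ for every $X$. The only complexes in it are those which define these two groups, and the only Floer analysis is that which shows continuation maps to be independent of choices.\\[2mm]
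\indent The paper is arranged as follows. \textbf{Sections \ref{S domains}--\ref{S Floer}} fix the setting and list the standard facts we use. \textbf{Section \ref{S perturbation}} turns a displacing isotopy into a perturbation of the continuation equation. The idea behind it is Sikorav's trick from Hofer geometry \cite{Sikorav}, \cite[Chapter 5]{HZ}, expressed through curvature of Hamiltonian connections as in \cite{Polterovich}. \textbf{Section \ref{S vanishing}} builds the chain homotopy. Deforming an equation until energy forbids solutions is Gromov's strategy \cite{Gromov}. To our knowledge, what is new is to place Sikorav's trick over an interior disc and to control the solutions around that disc by Lemma \ref{L confinement}. \textbf{Section \ref{S chords}} draws the geometric conclusions in the usual way. The Appendix (\textbf{Section \ref{S appendix}}) proves the energy identity and a form of the no escape lemma of Abouzaid--Seidel \cite[Lemma 7.2]{AS}.

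\textbf{Conventions.} Signs are as in \cite{Ritter}. Coefficients lie in any commutative ring. For $HW^*(L)$, either the ring has characteristic $2$ or $L$ is spin.

\section{Introduction}

\subsection{Displaceability of the boundary}
The following collects \cite[Theorem 13.4]{Ritter} and its consequences for wrapped Floer cohomology in that paper.

\begin{maintheorem*}[Ritter]
Let a Liouville domain $M$ be exactly embedded in an exact convex symplectic manifold $X$. Suppose that a compactly supported Hamiltonian isotopy of $X$ displaces $\partial M$ from itself. Then:
\begin{enumerate}
\item $SH^*(M)=0$;
\item $HW^*(L)=0$ for every exact Lagrangian $L\subset M$ with Legendrian boundary;
\item $M$ contains no closed exact Lagrangian;
\item for $L$ as in $(2)$, the Legendrian $\partial L$ has a Reeb chord, and it has at least $\dim H^*(L;\Z/2)$ chords if these are all non-degenerate.
\end{enumerate}
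\end{maintheorem*}

\subsection{Vanishing of continuation maps}
Write $HF^*(m)$ for the Floer cohomology, closed or wrapped, of a Hamiltonian of slope $m$ on $\oM$. The Main Theorem follows from one statement.

\begin{theorem*}
Under the same hypotheses, for each slope $m_+$ there is a slope $m_->m_+$ such that the continuation map $HF^*(m_+)\to HF^*(m_-)$ is zero.
\end{theorem*}

The energy of a continuation solution is a difference of actions plus an integral of curvature. The difference of actions has an upper bound independent of $m_-$. Raising the slope makes the curvature very negative far from $M$, but leaves it zero on $M$. We use the displacing isotopy to move half of this negative curvature onto $M$, at a fixed cost. For large $m_-$ every solution would then have negative energy, so there are none.

\section{Liouville domains in convex manifolds}\label{S domains}

\subsection{Definitions}
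On an exact symplectic manifold with $\omega=d\theta$, the Liouville field $Z$ and the Hamiltonian field $X_H$ are given by $\omega(Z,\cdot)=\theta$ and $\omega(\cdot,X_H)=dH$. A \emph{Liouville domain} $M^{2n}$ is a compact exact symplectic manifold along whose boundary $Z$ points outwards. Its completion is $\oM=M\cup([1,\infty)\times\partial M)$, with radial coordinate $R$ and $Z=R\partial_R$. For $r\geq 1$ put $M_r=M\cup\{R\leq r\}$.

A compatible almost complex structure $J$ is of \emph{contact type} where $\theta\circ J=dR$. There, in the metric $\omega(\cdot,J\cdot)$,
\begin{equation}\label{E gradient}
\nabla R=Z,\qquad |\nabla R|^2=dR(Z)=R.
\end{equation}

A connected exact symplectic manifold $X$ without boundary is \emph{convex} if it is exhausted by Liouville domains $X_1\subset X_2\subset\cdots$, and $Z$ is complete and has no zeros outside a compact set. An embedding $M\subset X$ of codimension zero is \emph{exact} if the two Liouville forms differ on $M$ by an exact form.

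Add the differential of a compactly supported function to the Liouville form of $X$, so that the two forms agree on $M$. The flow of $Z$ is still complete, and it cannot re-enter $M$. So it identifies $\oM$ with an open subset of $X$. This subset need not be closed, and then $R$ does not extend continuously to $X$.

All our groups split over the components of $M$, so we assume that $M$ is connected. Its boundary may be disconnected.

\subsection{Displacing the domain}
The first half of the next proof is a known volume argument, compare \cite[Lemma 3.4]{FSvK}.

\begin{lemma}\label{L displace}
If $\partial M$ is displaceable in $X$, then so is every $M_r$.
\end{lemma}

\begin{proof}
Let $\psi$ displace $\partial M$. Then $U=M\cap\psi(M)$ is a compact domain with oriented boundary $B_1\sqcup\psi(B_2)$, where $B_1,B_2$ are unions of components of $\partial M$. As $\psi$ is isotopic to the identity, the cycle $B_1+B_2$ bounds in $X$.

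No component of $X\setminus\interior M$ is compact, because Stokes' theorem would give it negative volume. Hence $[M]$ generates $H_{2n}(X,\partial M)$, and so $B_1+B_2=k\,\partial M$ for an integer $k\geq0$. Since $\psi^*\theta-\theta$ is exact,
$$\textstyle\vol(U)=\int_{B_1+B_2}\theta\wedge\omega^{n-1}=k\vol(M).$$
If $k\geq1$ then $M=U=\psi(M)$, which is impossible. So $U$ is empty and $\psi$ displaces $M$. Its conjugate by the time $\log r$ Liouville flow displaces $M_r$.
\end{proof}

\section{Symplectic cohomology and wrapped Floer cohomology}\label{S Floer}

\subsection{The closed case and the open case}
We treat two cases together.

In the \emph{closed case}, $S=\R\times S^1$, and an \emph{orbit} is a $1$-periodic Hamiltonian orbit. We put $g=0$.

In the \emph{open case}, $S=\R\times[0,1]$, and $L\subset M$ is a compact exact Lagrangian meeting $\partial M$ transversely in the Legendrian $\partial L$, which may be empty. As usual $\theta|_L$ is taken to vanish near $\partial L$ \cite[Lemma 4.1]{AS}. On $\oL=L\cup([1,\infty)\times\partial L)$ we then have $\theta|_{\oL}=dg$, where $g$ is bounded and $dg=0$ outside $M$. An \emph{orbit} is a time $1$ Hamiltonian chord of $\oL$. Maps from $S$ are required to send $\partial S$ to $\oL$, and $1$-forms on $S$ are required to pull back to zero on $\partial S$.

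In both cases the action of an orbit $x$ of $H$ is
\begin{equation}\label{E action}
\begin{split}
\A(x)&=\textstyle g(x(1))-g(x(0))-\int x^*\theta+\int_0^1H(x)\,dt\\
&=\textstyle g(x(1))-g(x(0))+\int_0^1\big(H-dH(Z)\big)(x)\,dt.
\end{split}
\end{equation}
A \emph{slope} is a number $m>0$ which is not the length of a closed Reeb orbit, respectively of a Reeb chord of $\partial L$. Almost every $m>0$ is a slope. Let $H$ be a time-dependent Hamiltonian on $\oM$ with non-degenerate orbits, equal to $mR+\textrm{constant}$ for large $R$. The cohomology $HF^*(m)$ of its Floer complex $CF^*(H)$ depends only on $m$. The direct limit over the continuation maps $HF^*(m_+)\to HF^*(m_-)$, for $m_+\leq m_-$, is $SH^*(M)$ in the closed case and $HW^*(L)$ in the open case.

\subsection{Curvature and energy}
A \emph{Hamiltonian $1$-form} is a $1$-form $K=G\,ds+H\,dt$ on $S$ whose coefficients also depend on a point of the target, which is $X$ or $\oM$. Put $X_K=X_G\otimes ds+X_H\otimes dt$. The \emph{curvature}
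$$\Omega_K=\big(\partial_sH-\partial_tG+dH(X_G)\big)\,ds\wedge dt$$
is independent of the coordinates on $S$. Two rules follow from this formula.
\begin{itemize}
\item $\Omega_{h\beta}=h\,d\beta$ for a function $h$ on the target and an ordinary $1$-form $\beta$.
\item $\Omega_{K+K'}=\Omega_K+\Omega_{K'}$ at each point of $S$ where the coefficients of $K$ Poisson commute with those of $K'$, for instance where one of the two forms vanishes.
\end{itemize}

Suppose $K=H_\pm\,dt$ for $\pm s\gg0$, with $H_\pm$ independent of $s$. Let $J$ be a compatible almost complex structure depending on the point of $S$, and only on $t$ for $|s|\gg 0$. A \emph{solution} is a map $u$ which satisfies
$$(du-X_K)^{0,1}=0$$
and converges to orbits $x_\pm$ of $H_\pm$ as $s\to\pm\infty$. By Section \ref{SS energy}, its energy is
\begin{equation}\label{E energy}
\textstyle 0\leq E(u)=\frac12\int_S\|du-X_K\|^2=\A(x_-)-\A(x_+)+\int_S\Omega_K(u).
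\end{equation}

\subsection{The homotopy argument}\label{SS standard}
We take as known the basic analysis of this equation \cite{Salamon,FH}, \cite[Sections 8, 9, 11]{SeidelBook}. Namely, assume that the orbits in the region visited by the ends of the solutions are non-degenerate. Then:
\begin{itemize}
\item The solution spaces are manifolds, oriented relative to the ends, after a generic perturbation of $K$ in a region which all solutions visit.
\item Solutions with fixed asymptotics, with images in a compact set and with boundary values in a compact part of $\oL$, are compact up to Floer trajectories breaking off at the ends. Exactness excludes bubbling.
\item Rigid broken solutions can be glued.
\end{itemize}
So, given such a compact set, counting isolated solutions defines a chain map, and a path of data which is fixed on the ends defines a chain homotopy.

For example, on $\oM$ let $K=(R+\textrm{constant})\beta$ for large $R$, with $d\beta\leq0$ and $\beta=m_\pm dt$ on the ends, and let $J$ be of contact type for large $R$. Lemma \ref{L no escape} supplies the compact set. Such $\beta$ form a convex set, which contains the forms $\mu(s)dt$ of monotone homotopies. So each such $K$ induces the continuation map $HF^*(m_+)\to HF^*(m_-)$.

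\section{The perturbation associated to a displacement}\label{S perturbation}

Fix a smooth function $f\colon X\to[0,1]$ which is $0$ on $M_{5/2}$, depends only on $R$ for $\frac52\leq R\leq3$, and is $1$ outside $M_3$. Let $Q=[0,3]\times[-1,1]\subset\R^2$.

\begin{lemma}\label{L perturbation}
Suppose $M_3$ is displaceable. There are a constant $C_F$, and a $2$-form $\sigma\geq0$ of integral $1$ with compact support in $\R^2\setminus Q$, with the following property. For every $c>0$ there is a Hamiltonian $1$-form $P$, supported over a compact subset of $\R^2$, such that:
\begin{enumerate}
\item $X_P$ vanishes outside a compact subset of $X$;
\item outside $Q$, the form $P$ is $f$ times an ordinary $1$-form;
\item $\int_{\R^2}\sup_X(\Omega_P-2cf\sigma)\leq C_F-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi_s$, $s\in\R$, be the flow of a compactly supported Hamiltonian $F_s$ which vanishes unless $0<s<1$, with $\psi_1(M_3)\cap M_3=\emptyset$. The functions $f_s=f\circ\psi_s^{-1}$ satisfy
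\begin{equation}\label{E transport}
\partial_sf_s+df_s(X_{F_s})=0.
\end{equation}
The supports of $1-f$ and $1-f_1$ are disjoint. So $f$ and $f_1$ Poisson commute, and $f+f_1\geq1$.

Let $a(s)$ rise from $0$ to $1$ on $[-2,-1]$, equal $1$ on $[-1,2]$, fall to $0$ on $[2,3]$, and vanish elsewhere. Let $b(t)\geq0$ and $\chi(t)$ be supported in $(-1,1)$, with $\int b=1$ and $\chi b=b$. Put $\gamma=a(s)b(t)\,dt$. Then
$$d\gamma=\sigma-\sigma',$$
where $\sigma,\sigma'\geq0$ have integral $1$ and are supported in $s\leq-1$ and $s\geq2$ respectively. As $\gamma$ is closed near $Q_0=[0,1]\times[-1,1]$, we can subtract an exact form to get a compactly supported $\gamma'$ with $d\gamma'=d\gamma$ which vanishes on $Q_0$. Define
$$P=cf\gamma'+P',\qquad P'=cf_s\gamma+\chi(t)F_s\,ds.$$
Properties (1) and (2) hold by construction.

The two summands of $P$ commute everywhere: on $Q_0$ the first is zero, and off $Q_0$ the second is a multiple of $f$ or of $f_1$. By \eqref{E transport} and $\chi b=b$, we have $\Omega_{P'}=cf_s\,d\gamma-\chi'F_s\,ds\wedge dt$. Therefore
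\begin{align*}
\Omega_P&=c(f+f_s)\,d\gamma-\chi'F_s\,ds\wedge dt\\
&=2cf\sigma-c(f+f_1)\sigma'-\chi'F_s\,ds\wedge dt.
\end{align*}
Since $f+f_1\geq1$, this gives (3) with $C_F=\int|\chi'|\,dt\cdot\int\max|F_s|\,ds$.
\end{proof}

\section{Displaceability implies vanishing}\label{S vanishing}

Assume the hypotheses of the Main Theorem. By Lemma \ref{L displace}, we may apply Lemma \ref{L perturbation}. Fix a slope $m_+$.

\subsection{The Hamiltonians}
Let $h\geq0$ be a smooth function on $\oM$ which vanishes on $M$, is a convex function of $R$ outside $M$, and equals $R-\frac32$ for $R\geq2$. Then
$$f\leq h,\qquad -\tfrac32\leq h-dh(Z)\leq0.$$
We compute $HF^*(m_\pm)$ with $H_\pm=m_\pm h+p_\pm$. The time-dependent perturbations $p_\pm$ make the orbits non-degenerate. They are supported in $\interior M_2$ and satisfy $|p_\pm-dp_\pm(Z)|\leq1$. All orbits $x_\pm$ of $H_\pm$ lie in $\interior M_2$, and by \eqref{E action},
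\begin{equation}\label{E C0}
\A(x_-)-\A(x_+)\leq C_0:=\tfrac32m_++2+4\sup|g|.
\end{equation}
The constant $C_0$ does not depend on $m_-$. Choose $c$ and $m_-$ so that
\begin{equation}\label{E c}
c>C_0+C_F+1,\qquad m_-=m_++2c+1\ \textrm{ is a slope},
\end{equation}
and let $P$ be given by Lemma \ref{L perturbation} for this $c$.

\subsection{The family of equations}
Identify $\R^2$ with an open disc in the interior of $S$ by an orientation-preserving diffeomorphism. Let $D\subset\R^2$ be a closed disc whose interior contains $Q$ and the supports of $P$ and $\sigma$. Let $A\subset\R^2\setminus D$ be a closed annulus surrounding $D$. Choose a $2$-form $\nu\geq0$ of integral $1$ which is positive on $A$ and has compact support in $\R^2\setminus D$.

There is a $1$-form $\beta$ on $S$ with
$$\beta=m_\pm\,dt\ \textrm{ for }\pm s\gg0,\qquad d\beta=-2c\sigma-\nu,\qquad \beta=0\ \textrm{ on }Q.$$
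Indeed, start with any $\mu(s)dt$ which is correct on the ends. By \eqref{E c}, its differential differs from $-2c\sigma-\nu$ by a compactly supported form of integral zero. That form has a compactly supported primitive which pulls back to zero on $\partial S$, so the second condition can be arranged. The resulting form is closed near $Q$, and subtracting an exact form gives the third.

To work on $X$ we cut $h$ off at a level $N\geq4$, to be fixed in Lemma \ref{L confinement}. Let $h_N\colon X\to\R$ be a smooth function which equals $h$ on $M_N$, is a non-decreasing function of $R$ for $N\leq R\leq N+1$, and is constant outside $M_{N+1}$. Still $f\leq h_N$. Define
$$\boxed{K_\tau=h_N\beta+\tau P+p_\tau,\qquad 0\leq\tau\leq1.}$$
The Hamiltonian $1$-form $p_\tau$ serves only for transversality. It equals $p_\pm dt$ on the ends, and its coefficients are supported in $\interior M_2$. We take it, and hence $p_\pm$, so small that the change $\Omega'$ it causes in the curvature satisfies $\int_S\sup_X|\Omega'|\leq1$.

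Choose $X_k$ whose interior contains $M_{N+1}$ and the support of $X_P$. Choose $J$ of contact type on $\{2\leq R\leq N\}$, and also near $\partial X_k$ for the radial coordinate of $X_k$.

From now on, a \emph{solution} is a solution $u\colon S\to X$ for some $K_\tau$ whose asymptotics lie in $M_2$. These asymptotics are generators of the complexes $CF^*(H_\pm)$ of $\oM$.

\subsection{Energy estimates}
The forms $h_N\beta$ and $P$ commute. On $Q$ the first vanishes, and off $Q$ they are multiples of $h_N$ and $f$, which depend only on $R$ where they are not locally constant. Hence
$$\Omega_{h_N\beta+\tau P}=-2ch_N\sigma-h_N\nu+\Omega_{\tau P}.$$
By \eqref{E energy} and \eqref{E C0}, every solution satisfies
\begin{equation}\label{E C1}
\textstyle E(u)+\int_Sh_N(u)\,\nu\leq C_1:=C_0+1+\max_\tau\int_S\sup_X\Omega_{\tau P}.
\end{equation}
The constant $C_1$ does not depend on $N$, $J$ or $p_\tau$.

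\begin{lemma}\label{L empty}
There are no solutions for $\tau=1$.
\end{lemma}

\begin{proof}
Since $0\leq f\leq h_N$, we have $\Omega_{h_N\beta+P}\leq\Omega_P-2cf\sigma$. By Lemma \ref{L perturbation}(3) and \eqref{E c}, a solution would have $E(u)\leq C_0+1+C_F-c<0$.
\end{proof}

\subsection{Solutions stay in $\oM$ away from the disc}
Over $D$ a solution may leave $\oM$. The term involving $\nu$ in \eqref{E C1} forces it to come back over $A$.

\begin{lemma}\label{L confinement}
For large $N$, and all $J$ and $p_\tau$ as above, every solution lies in $X_k$ and maps the part of $S$ exterior to the annulus $A$ into $M_{N-1}$.
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{L no escape} with $W=X_k$ and $H=0$.

Let $w\colon X\to\R$ equal $\sqrt2$ on $M_2$, equal $\sqrt R$ for $2\leq R\leq N$, and equal $\sqrt N$ outside $M_N$. Then $w^2\leq h_N+2$. Where $2<R<N$, we have $|\nabla w|=\frac12$ by \eqref{E gradient}, and over $A$ we have $dw(X_{K_\tau})=dw(X_h)\beta=0$. So the Lipschitz function $v=w\circ u$ satisfies $|dv|\leq\frac12\|du-X_{K_\tau}\|$ almost everywhere on $A$. By \eqref{E C1},
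$$\textstyle\int_A|dv|^2\leq\frac12C_1,\qquad\int_Av^2\,\nu\leq C_1+2.$$
Thus $v$ is bounded in $W^{1,2}(A)$. By Fubini's theorem it is bounded in $W^{1,2}(S^1)$ on one of the circles of $A\cong[0,1]\times S^1$. So $v\leq C_2$ on that circle, where $C_2$ depends only on $C_1$, $A$ and $\nu$.

Take $N>C_2^2+1$. Then $u$ maps the circle into $\interior M_{N-1}$. Outside the circle $P=0$, so Lemma \ref{L no escape} applies there with $W=M_{N-1}$ and $H=h_N$.
\end{proof}

\subsection{The chain homotopy}

\begin{theorem}\label{T vanishing}
The continuation map $HF^*(m_+)\to HF^*(m_-)$ is zero. Consequently $SH^*(M)=0$ and $HW^*(L)=0$.
\end{theorem}

\begin{proof}
Fix $N$ as in Lemma \ref{L confinement}, and then choose $p_\pm$, $J$ and $p_\tau$ generically. All solutions lie in the compact set $X_k$. Their boundary values and their ends lie in $M_{N-1}$, where $h_N=h$. So any trajectory which breaks off is a Floer trajectory of $H_\pm$ in $\oM$, and the orbits created by the cut-off never occur. Conversely, the Floer trajectories of $H_\pm$ in $\oM$ lie in $M_2$ by Lemma \ref{L no escape}, so they can be glued to solutions.

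By Section \ref{SS standard}, the counts of isolated solutions for $\tau=0$ and $\tau=1$ are therefore chain homotopic maps
$$\Phi_0,\Phi_1\colon CF^*(H_+)\to CF^*(H_-).$$
By Lemma \ref{L empty}, $\Phi_1=0$. By Lemma \ref{L no escape}, the solutions for $K_0$ in $X$ and those for $h\beta+p_0$ in $\oM$ all lie in $M_2$, so they are the same. Hence $\Phi_0$ induces the continuation map. As $m_+$ was arbitrary, the direct limit vanishes.
\end{proof}

\emph{Technical Remark. Perturbing in $\interior M_2$ over a compact part of $S$ is enough for transversality. There are no orbits in $\{2\leq R\leq N\}$, so by Arzel\`a--Ascoli a slice $u(s,\cdot)$ of an end which lies in that region has $\|\partial_su\|_{L^2}$ bounded below. By \eqref{E C1}, every solution therefore enters $\interior M_2$ over a fixed compact part of $S$. Orientations depend only on the linearized operators, and on the spin structure in the open case, so it does not matter that $u(D)$ may leave $\oM$.}

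\section{Reeb chords and closed exact Lagrangians}\label{S chords}

Theorem \ref{T vanishing} proves parts (1) and (2) of the Main Theorem. The rest is a standard counting argument in the style of \cite{Viterbo}, as in \cite[Section 11]{Ritter}, which we include. We work over $\Z/2$.

\begin{lemma}\label{L count}
Suppose that $HW^*(L)=0$ and that no Reeb chord of $\partial L$ is degenerate. Then $\partial L$ has at least $\dim H^*(L)$ Reeb chords.
\end{lemma}

\begin{proof}
We may assume there are finitely many chords. Let $m$ exceed their lengths. Raising the slope beyond $m$ creates no generators and induces isomorphisms, so $HF^*(m)=HW^*(L)=0$.

Take a small Hamiltonian whose slope $\delta$ is less than all chord lengths. Its Floer cohomology is $H^*(L)$, by \cite{Floer}. Bend it convexly in the region $R\geq r$ up to slope $m$. This adds one generator for each Reeb chord. By \eqref{E action}, a chord of length $T$ gives a generator of action at most $(\delta-T)r+\textrm{constant}$.

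The differential raises the action, so for large $r$ the old generators span a subcomplex. By Lemma \ref{L no escape}, its cohomology is still $H^*(L)$. The whole complex is acyclic, so the cohomology of the quotient has dimension $\dim H^*(L)$. The quotient has one generator per chord.
\end{proof}

\begin{corollary}
Parts $(3)$ and $(4)$ of the Main Theorem hold.
\end{corollary}

\begin{proof}
Theorem \ref{T vanishing} and Lemma \ref{L count} give the count in (4). If $\partial L$ had no chords, the Lemma would give $H^*(L)=0$, which is absurd. This completes (4). It also proves (3), since a closed exact Lagrangian, pushed into $\interior M$ by the Liouville flow, is the case $\partial L=\emptyset$.
\end{proof}

\section{Appendix: The energy identity and the no escape lemma}\label{S appendix}

\subsection{The energy identity}\label{SS energy}
Write $Y=du-X_K$, with $K=G\,ds+H\,dt$, and let $j$ be the complex structure of $S$. The equation says $Y\circ j=J\circ Y$. So
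$$\tfrac12\|Y\|^2=\omega(Y\partial_s,Y\partial_t)=\omega(\partial_su,\partial_tu)-dH(\partial_su)+dG(\partial_tu)+dH(X_G).$$
Denote by $K(u)$ the ordinary $1$-form obtained by evaluating $K$ along $u$. The last formula reads
\begin{equation}\label{E density}
\tfrac12\|Y\|^2\,ds\wedge dt=d\big(u^*\theta-K(u)\big)+\Omega_K(u).
\end{equation}
Along $\partial S$ we have $K(u)=0$ and $u^*\theta=d(g\circ u)$. Stokes' theorem now gives \eqref{E energy}.

\subsection{The no escape lemma}
Let $W\supset M$ be a compact domain in $X$ or in $\oM$, with $Z$ pointing outwards along $\partial W$. In this subsection $R$ is the radial coordinate of $W$ on a collar just outside $W$. Let $H$ be a function on the target which is a non-decreasing function of $R$ on the collar, and whose values beyond the collar are at least its values on the collar. Let $S'$ be either $S$, or $S$ with an open disc removed from its interior.

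\begin{lemma}\label{L no escape}
Suppose that, over $S'$, the structure $J$ is of contact type on the collar, and $X_K=X_H\otimes\beta$ outside $W$ with $d\beta\leq0$. Let $u$ solve $(du-X_K)^{0,1}=0$ on $S'$. If its asymptotics and $u(\partial S'\setminus\partial S)$ lie in $\interior W$, then $u(S')\subset W$.
\end{lemma}

\begin{proof}
Otherwise $u$ crosses a level $R=R_0$ in the collar, which we may take transverse to $u$ and to $u|_{\partial S}$. The part of $S'$ mapped on or beyond this level is a compact surface $T$ with corners. Its boundary consists of a non-empty curve $\Gamma$ mapped to the level, and of arcs of $\partial S$. On these arcs both $\beta$ and $u^*\theta$ vanish. In particular $\int_\Gamma\beta=\int_Td\beta\leq0$.

On the level, $H$ is a constant $H_0$, and $\theta(X_H)=R_0H'(R_0)$ is a constant $\lambda\geq0$. Integrating \eqref{E density} for the form $H\beta$ over $T$ gives
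\begin{align*}
0&\leq\textstyle\int_\Gamma(u^*\theta-H_0\beta)+\int_TH(u)\,d\beta\\
&=\textstyle\int_\Gamma\theta\circ Y+\int_T\big(\lambda+H(u)-H_0\big)\,d\beta\ \leq\ \int_\Gamma\theta\circ Y.
\end{align*}
If $\mathbf{n}$ is the outward normal of $T$ along $\Gamma$, then $j\mathbf{n}$ orients $\Gamma$, and
$$\theta(Yj\mathbf{n})=\theta(JY\mathbf{n})=dR(Y\mathbf{n})=d(R\circ u)(\mathbf{n})<0.$$
So $\int_\Gamma\theta\circ Y<0$, a contradiction.
\end{proof}

\end{document}
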